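\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\PP{{\mathbb P}}

\begin{document}
\pagestyle{plain}

\title{Fano manifolds and the Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Stolz conjecture for all K\"ahler metrics on manifolds with second Betti number one and real dimension less than $48$. In every dimension, we show that the first two coefficients of the Witten genus of a string Fano manifold with $b_2=1$ vanish. The same holds for arbitrary $b_2$ if the manifold has a Mori fibration whose relative dimension is not $5$, $7$, $9$ or $11$.
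\end{abstract}

\maketitle

\section{Introduction}
In 1996, Stolz \cite{St} conjectured, as did H\"ohn independently, that the Witten genus of a closed string manifold with positive Ricci curvature is zero. For a spin manifold $X$ of real dimension $2n$ with complexified tangent bundle $T_{\mathbb C}$, the Witten genus is
\begin{equation}\label{eq:witten}
\begin{split}
\varphi_W(X)&=\hat A\Big(X,\bigotimes_{j=1}^\infty S_{q^j}(T_{\mathbb C}-2n)\Big)\\
&=\hat A(X)+\big(\hat A(X,T_{\mathbb C})-2n\hat A(X)\big)q+\cdots.
\end{split}
\end{equation}
We call $X$ \textsl{rationally string} if $p_1(X)=0$ in $H^4(X,\mathbb Q)$. Then $\varphi_W(X)$ is a modular form of weight $n$ for $SL(2,\mathbb Z)$ \cite{Z}. Positive curvature kills the constant term by Lichnerowicz's theorem, which proves the conjecture below real dimension $24$. From dimension $24$ to dimension $44$, the conjecture amounts to the vanishing of $\hat A(X,T_{\mathbb C})$.

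This paper is about K\"ahler metrics. By Yau's theorem, the compact K\"ahler manifolds of positive Ricci curvature are the Fano manifolds. The Witten genus is known to vanish for string complete intersections in projective space, by Landweber and Stong (see \cite{HBJ}). This was extended to many complete intersections in products of projective spaces, toric varieties and homogeneous spaces \cite{CH}\cite{X}\cite{Wi}. It also vanishes for string manifolds with a nontrivial $S^3$ action, by Liu and Dessai (see \cite{D}). These results use equations for the manifold or a group action. We assume neither, and we do not assume a K\"ahler--Einstein metric.

\begin{thm}\label{thm:main}
Let $X$ be a rationally string Fano manifold with $b_2(X)=1$. Then $\hat A(X,T_{\mathbb C})=0$, so that $\varphi_W(X)=O(q^2)$. In particular, $\varphi_W(X)=0$ if $\dim_{\mathbb R}X<48$ or $\dim_{\mathbb R}X=52$.
\end{thm}

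A \textsl{Mori fibration} of a Fano manifold $X$ is a morphism with connected fibres onto a normal projective variety of smaller dimension, such that all contracted curves are numerically proportional. The map to a point is a Mori fibration exactly when $b_2(X)=1$.

\begin{thm}\label{thm:fibration}
The conclusions of Theorem \ref{thm:main} hold for every rationally string Fano manifold which has a Mori fibration whose general fibre has complex dimension different from $5$, $7$, $9$ and $11$.
\end{thm}

These theorems do not give the whole K\"ahler case of the conjecture. We prove nothing about the coefficient of $q^2$, nor about Fano manifolds whose extremal contractions are all birational.

For even $n$, the number $\hat A(X,T_{\mathbb C})$ equals $-2\dim H^1(X,T_X\otimes K_X^{1/2})$. We regard a class in this group as an extension of vector bundles and apply Bogomolov's inequality to it, as in Mumford's proof of Kodaira vanishing (see \cite{R}) and in Tian's work \cite{T} on extensions of the tangent bundle. The main difficulty is that $T_X$ can be unstable even if $b_2(X)=1$ \cite{Ka}. Following Hwang \cite{H}, we study the Harder--Narasimhan filtration on minimal rational curves. The usual estimate is not strong enough, and we improve it in Lemma \ref{lem:cones}. The remaining subsheaves of rank one are treated in Lemma \ref{lem:line} by a relative form of an argument of Wahl \cite{Wa}.

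\section{Rational curves and foliations}
In this section and the next, $X$ is a Fano manifold of complex dimension $n$, and $L$ is a line bundle with $L^2=K_X^{-1}$. Let $f:X\to Z$ be a Mori fibration with general fibre $F$ of dimension $m$. Let $T_f\subset T_X$ be the saturated subsheaf of vectors tangent to the fibres. Restriction to a rational curve means pullback to its normalization. A \textsl{line} is a rational curve of $L$-degree one.

\subsection{Minimal rational curves}
Let $k$ be the least $L$-degree of a free rational curve contracted by $f$. Let $\cK$ be an irreducible component of the space of contracted free rational curves of degree $k$. Let $\pi:\cU\to\cK$ be the universal $\PP^1$-bundle and $e:\cU\to X$ the evaluation map. The following facts are standard \cite[II.3, IV.2]{Ko}. The map $e$ is smooth, and its general fibre is projective of dimension $2k-2$. A general $C\in\cK$ avoids any given subset of codimension two, and
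\begin{equation}\label{eq:split}
T_X|_C=\cO(2)\oplus\cO(1)^{2k-2}\oplus\cO^{n-2k+1},\qquad \cO(2)=T_C.
\end{equation}
So $T_f|_C$ is nef of degree $2k$.

For a torsion free sheaf $\cV$ on $X$, let $\deg\cV=c_1(\cV)\cdot C\in\mathbb Z$. Since all contracted curves are proportional,
\begin{equation}\label{eq:prop}
c_1(\cV)|_F\equiv\frac{\deg\cV}{k}\,L|_F,
\end{equation}
and a line bundle is $f$-ample exactly when its degree is positive. Effective divisors have nonnegative degree.

A \textsl{foliation} is a saturated subsheaf of $T_X$ closed under the Lie bracket. We use the following result of Araujo, Druel and Kov\'acs \cite[Proposition 2.7]{ADK}. If a nonzero subsheaf of $T_X$ is ample on a general $C\in\cK$, then a dense open subset of $X$ is a bundle of projective spaces, and the curves of $\cK$ which meet it lie in its fibres.

\begin{lemma}\label{lem:degree}
Assume $F\not\cong\PP^m$. Then $2k\leq m$. If $\cF\subset T_f$ is a foliation of rank $r$ with $0<r<m$, then a general $C\in\cK$ is not tangent to $\cF$, and
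$$\deg\cF\leq\min(r-1,\,2k-2).$$
If $\deg\cF=2k-2$, the quotient of $(T_X/\cF)|_C$ by $T_C$ is a trivial bundle.
\end{lemma}
\begin{proof}
Along a general $C$, the sheaf $\cF$ is a subbundle. If $C$ were tangent to $\cF$, the Bott connection would give $\deg(T_f/\cF)=0$. By (\ref{eq:prop}), $\det(T_f/\cF)$ would be trivial on the Fano manifold $F$. Then $F$ would carry a nonzero holomorphic $(m-r)$-form, which is impossible.

Suppose that a nonzero subsheaf of $T_X$ is ample on $C$. The projective spaces given by \cite{ADK} are contracted by $f$, and they are the leaves of a foliation tangent to $C$. This foliation must be $T_f$, so $F\cong\PP^m$. Hence there is no such subsheaf. Applied to $T_f$, this gives $2k\leq m$. Since $\cF|_C$ does not contain $T_C$, its summands have degree at most one by (\ref{eq:split}). It is not ample, so $\deg\cF\leq r-1$.

Finally, $(T_X/\cF)|_C$ is nef and receives a nonzero map from $T_C=\cO(2)$. Its degree $2k-\deg\cF$ is therefore at least two. If it equals two, the bundle is the sum of $T_C$ and a trivial bundle.
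\end{proof}

\subsection{Foliations of maximal degree}
We need a better bound on the rank when the degree is $2k-2$. The family of curves through a general point may be disconnected, and the proof compares the cones swept out by two of its components.

\begin{lemma}\label{lem:cones}
Assume $F\not\cong\PP^m$. Let $\cF\subset T_f$ be a foliation with algebraic leaves, of rank $r$ with $0<r\leq m-2$. If $\deg\cF=2k-2$, then $r\geq 4k-4$.
\end{lemma}
\begin{proof}
Suppose $r<4k-4$. Let $g:X\dashrightarrow B$ be a dominant rational map to a projective variety with $\cF=\ker dg$. Sending $C$ to the closure of $g(C)$ defines a dominant rational map $\phi:\cK\dashrightarrow W$ to a subvariety of the Hilbert scheme of $B$. A tangent vector to $\cK$ at a general $C$ is represented by a section $s$ of $T_X|_C$. It is killed by $d\phi$ exactly when the image of $s$ in $(T_X/\cF)|_C/T_C$ is zero. This bundle is trivial by Lemma \ref{lem:degree}. So for any point $x$ of $C$,
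\begin{equation}\label{eq:kernel}
d\phi(s)=0\quad\Longleftrightarrow\quad s(x)\in\cF_x+T_xC.
\end{equation}

Let $X'$ be the normalization of $X$ in the algebraic closure of $\mathbb C(X)$ in $\mathbb C(\cU)$, and factor $e$ as
$$\cU\xrightarrow{\ e'\ }X'\xrightarrow{\ \nu\ }X.$$
The general fibre of $e'$ is connected. Since $e$ has local analytic sections through every point and $X'$ is normal, $\nu$ is \'etale on $X^\circ=e'(\cU)$, and $e'$ is smooth. By (\ref{eq:kernel}), $\phi\pi$ is constant on the general fibre of $e'$. So $\phi\pi=\phi'e'$ for a rational map $\phi':X'\dashrightarrow W$. Again by (\ref{eq:kernel}), the foliation $\cD=\ker d\phi'$ has rank $r+1$, and at a general point it is spanned by $\cF$ and the tangent line of $C$.

If $\cD$ descended to $X$, it would be a foliation in $T_f$ of rank less than $m$ tangent to $C$, contrary to Lemma \ref{lem:degree}. So over a general $x\in X$ there are points $x_1,x_2\in X^\circ$ at which $\cD$ gives different subspaces $\cD_1,\cD_2$ of $T_xX$. We identify small neighbourhoods of $x_i$ with a neighbourhood of $x$. Let $Y_i$ be the local leaf of $\cD$ at $x_i$, and let $Y_0$ be the local leaf of $\cF$ at $x$. Then $Y_0$ is a smooth hypersurface in both $Y_1$ and $Y_2$.

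Let $Z_i=e'^{-1}(x_i)$ and $S_i=Z_i\times_{\cK}\cU$. This is a $\PP^1$-bundle over the connected projective manifold $Z_i$, with a section $\sigma_i$ which $e'$ contracts to $x_i$. By (\ref{eq:split}), the cone $V_i=e'(S_i)\subset X^\circ$ has dimension $2k-1$. A rational map is regular at a point if and only if its pullback by a smooth morphism is regular at a point above it. Apply this to $e'$ and $\pi$. Since $\phi'$ is regular at $x_i$, we find that $\phi'$ is regular at every point of $V_i$ and constant on $V_i$.

In particular, the germ of $V_i$ at $x_i$ lies in $Y_i$, so it meets $Y_0$ in dimension at least $2k-2$. Inside $Y_0$, the two germs therefore meet in dimension at least $4k-4-r>0$. So $V_1\times_XV_2$ contains a complete curve through $(x_1,x_2)$. Lift it to an irreducible complete curve
$$\Gamma\subset S_1\times_XV_2.$$
It is not contracted in $X$, and it contains a point $(s_1,x_2)$ with $e'(s_1)=x_1$. Let $R$ be the connected component of $S_1\times_XX^\circ$ containing $\Gamma$. It is irreducible and \'etale over $S_1$.

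Choose a rational function on $W$, regular at $\phi'(x_2)$, whose pullback to $X'$ has a differential at $x_2$ which is nonzero on $\cD_1$. Let $u$ be its pullback to $R$ through the second factor. Then $u$ is regular along $\Gamma$, with a constant value $u_0$. Choose also a rational function on $B$ whose pullback $t$ to $X$ is regular at $x$, with $dt$ nonzero on $\cD_1$. We regard $t$ as a rational function on $S_1$ and on $R$.

A neighbourhood of $(s_1,x_2)$ in $R$ maps into $Y_1$. It does not map into $Y_0$, since a general curve of $Z_1$ is not tangent to $\cF$. On $Y_1$, the level sets of both $t$ and $u$ are the leaves of $\cF$. Thus $t$ and $u$ are nonconstant on $R$, and $dt\wedge du=0$. So $P(t,u)=0$ for an irreducible polynomial $P$. As $u$ is nonconstant, $P(\,\cdot\,,u_0)$ is not the zero polynomial.

For $\lambda\neq t(x)$, let $G_\lambda\neq0$ be the divisor of zeros of $t-\lambda$ on $S_1$. It is disjoint from $\sigma_1$. The line bundles on $S_1$ which are trivial on $\sigma_1$ form an infinite cyclic group, so $G_\lambda$ is numerically a positive multiple of $e^*L$. Hence the preimage of $G_\lambda$ in $R$ meets $\Gamma$. Near a point of intersection there are points where $t=\lambda$ and $u$ is arbitrarily close to $u_0$. Thus $P(\lambda,u_0)=0$ for all $\lambda\neq t(x)$, a contradiction.
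\end{proof}

\section{Extensions of the tangent bundle}
A class $\xi\in H^1(X,T_X\otimes L^{-1})$ defines an extension
$$0\to T_X\to\cE\to L\to 0.$$
We call an invertible subsheaf $\cM\subset\cE$ \textsl{large} if $\cM\not\subset T_X$ and $\deg\cM>k/2$. For every $f$-ample line bundle $A$,
\begin{equation}\label{eq:kodaira}
R^jf_*A^{-1}=0\quad\text{for } j<m.
\end{equation}
Indeed, relative Kodaira vanishing and duality give
$$Rf_*A^{-1}=R\mathcal{H}om(f_*(K_X\otimes A),\omega_Z^\bullet)[-n],$$
and $\omega_Z^\bullet$ lies in degrees at least $-\dim Z$.

\begin{lemma}\label{lem:line}
If $m\geq3$, $\xi\neq0$ and $\cE$ has a large subsheaf, then $\dim Z>0$ and $X$ contains a free line.
\end{lemma}
\begin{proof}
We may take the large subsheaf $\cM$ to be saturated. Then $\cM=L(-D)$ for an effective divisor $D$ with $\deg D<\deg\cM$, and $D\neq0$ because $\xi\neq0$. Let $\Delta=D_{\rm red}$. On $\Delta$ the inclusion of $\cM$ gives a map $v:\cM|_\Delta\to T_X|_\Delta$, which is nonzero on each component. Its composite with $T_X|_\Delta\to\cO_\Delta(\Delta)$ vanishes, since $\deg\Delta<\deg\cM$ and $\Delta$ is covered by contracted curves. So $v$ is a derivation $\cO_\Delta\to\cM^{-1}|_\Delta$.

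Let $U\subset Z$ be an affine open set meeting $f(\Delta)$, and let $\Delta_U=\Delta\cap f^{-1}(U)$. By (\ref{eq:kodaira}) for $\cM$ and $\cM(\Delta)$, we have $H^1(\Delta_U,\cM^{-1})=0$. This group contains the obstruction to lifting $v$ to a derivation of degree $-1$ of the sheaf of algebras $\bigoplus_{j\in\mathbb Z}\cM^j$. So, as in \cite{Wa}, we get a derivation $\partial$ of degree $-1$ of
$$A=\bigoplus_{j}H^0(\Delta_U,\cM^j).$$
Here $A_j=0$ for $j<0$, and $\operatorname{Proj}A=\Delta_U$.

Let $y\in\Delta_U$ be a point with $v(y)\neq0$, and trivialize $\cM$ near $y$. The formula
$$s\mapsto\sum_{i=0}^j\frac{(\partial^is)(y)}{i!}\,a^ib^{j-i},\qquad s\in A_j,$$
defines a graded homomorphism $A\to\mathbb C[a,b]$. It gives a nonconstant map $\gamma_y:\PP^1\to\Delta_U$, which is the integral curve of $v$ through $y$ and is contracted by $f$. Choose $j$ with $\cM^j$ very ample over $U$. The positive integer $j\,\cM\cdot\gamma_y$ equals $j$ minus the degree of the common factor of the forms above. So there is no common factor, and $\cM\cdot\gamma_y=1$. In particular, $(y,p)\mapsto\gamma_y(p)$ is a morphism.

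As $0\leq D\cdot\gamma_y<\cM\cdot\gamma_y$, we get $D\cdot\gamma_y=0$. So $\gamma_y$ is a line, every component of $\Delta$ has degree zero, and $\dim Z>0$.

Suppose that $X$ has no free line. Differentiating $\gamma_y$ with respect to $y$ gives sections of $\gamma_y^*T_X$ whose values at $y$ span the Zariski tangent space of $\Delta$. At a singular point of $\Delta$ this space is $T_yX$, and $\gamma_y$ would be free. Therefore $v$ vanishes at all singular points of $\Delta_U$.

Let $D_1$ be a component of $\Delta$ meeting $\Delta_U$. Let $\cH$ be an irreducible component of $\operatorname{Hom}(\PP^1,X)$ which contains $\gamma_y$ for general $y\in D_1$. Then $\dim\cH\geq n+2$. The curves of $\cH$ do not cover $X$, so they sweep out $D_1$. The parametrized integral curves of $v$ form a family of dimension $n+1$. So a general $\gamma\in\cH$ lies in $\Delta_U$, and $v$ is not tangent to it.

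We claim that $v$ has no zero on $\gamma$. The line $\gamma$ is given by a graded homomorphism $\varphi:A\to\mathbb C[a,b]$. For a small linear form $l$, the homomorphism $s\mapsto\sum_il^i\varphi(\partial^is)/i!$ defines another line, obtained by moving each point of $\gamma$ along $v$. It fixes the zeros of $v$ and the zero of $l$. If $v$ had a zero on $\gamma$, we would get a moving family of lines through two distinct points. By bend and break, a line would degenerate to a reducible or multiple curve, which is impossible. This proves the claim.

So a general $\gamma\in\cH$ lies in the smooth locus of $D_1$. It is free there, because these curves cover $D_1$. Since $D_1\cdot\gamma=0$, it is also free in $X$, a contradiction.
\end{proof}

\subsection{The Harder--Narasimhan filtration}
Assume $m\geq2$. Let $U\subset Z$ be a small smooth affine open set over which $f$ is smooth. By (\ref{eq:kodaira}), $H^1(f^{-1}(U),f^*T_U\otimes L^{-1})=0$. So there is a saturated subsheaf $\cE_f\subset\cE$ which over $f^{-1}(U)$ is an extension
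\begin{equation}\label{eq:relative}
0\to T_f\to\cE_f\to L\to0.
\end{equation}

\begin{lemma}\label{lem:splits}
If $m\geq2$ and $H^1(F,T_F\otimes L^{-1})=0$, then $\cE$ has a large subsheaf.
\end{lemma}
\begin{proof}
The sequence (\ref{eq:relative}) splits after shrinking $U$. The splitting extends to an invertible subsheaf of $\cE$ of degree $k$.
\end{proof}

A torsion free sheaf $\cV$ on $X$ has a filtration by saturated subsheaves which restricts on $F$ to the Harder--Narasimhan filtration with respect to $L$ \cite[Section 2.3]{HL}. By (\ref{eq:prop}) we can compute slopes with $\deg$. Let $r_i$ and $\mu_1>\mu_2>\cdots$ be the ranks and slopes of the graded pieces.

For points with increasing first coordinates, let
$$[(j_1,d_1),\dots,(j_s,d_s)]$$
be the piecewise linear function on $[0,\infty)$ which joins $(0,0)$ to these points in turn and is constant afterwards. Let $P_{\cV}$ be the function given in this way by the ranks and degrees of the terms of the filtration. It is concave if all $\mu_i\geq0$. A subsheaf of $\cV$ of rank $j$ has degree at most $P_{\cV}(j)$. Put
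$$I(P)=\int_0^\infty P'(x)^2\,dx,\qquad\text{so that}\qquad I(P_{\cV})=\sum_ir_i\mu_i^2.$$
If $P\leq Q$ are two concave functions of this kind with the same final value, then integration by parts gives
\begin{equation}\label{eq:compare}
I(Q)-I(P)=-\int_0^\infty(Q-P)\,d(Q'+P')\geq0.
\end{equation}

\begin{lemma}\label{lem:large}
If $m\geq12$ and $p_1(F)\cdot L^{m-2}\geq0$, then $\cE$ has a large subsheaf.
\end{lemma}
\begin{proof}
If $F\cong\PP^m$, Lemma \ref{lem:splits} applies. So assume $F\not\cong\PP^m$, and suppose that there is no large subsheaf. We bound $I(P_{\cE_f})$ from both sides.

The slopes of $T_f$ are nonnegative, since $T_f|_C$ is nef. Let $\cF\neq T_f$ be the $i$-th term of its filtration. Then $\mu_i>0$ and $2\mu_i>\mu_{i+1}$, so the bracket $\wedge^2\cF\to T_f/\cF$ is zero. Thus $\cF$ is a foliation. It is ample on a general complete intersection curve of large degree in $F$, so its leaves are algebraic by the theorem of Bogomolov and McQuillan \cite[Theorem 1]{KST}. By Lemmas \ref{lem:degree} and \ref{lem:cones}, its rank $r$ and degree $d$ satisfy
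$$0<d\leq\min(r-1,2k-2),$$
and for $k=2,3$, the equality $d=2k-2$ implies $r\geq4k-4$. The last vertex of $P_{T_f}$ is $(m,2k)$, where $m\geq\max(12,2k)$. Hence all slopes of $T_f$ are positive, and $P_{T_f}\leq Q_T$ for the concave function $Q_T$ in the following table.
$$
\begin{array}{c|c|c|c}
k&Q_T&Q&I(Q)\\ \hline
1&[(12,2)]&[(2,1),(7,2),(13,3)]&13/15\\
2&[(4,2),(12,4)]&[(3,3),(5,4),(13,6)]&4\\
3&[(4,3),(12,6)]&[(2,3),(5,6),(13,9)]&69/8\\
4&[(9,8)]&[(2,4),(10,12)]&16\\
\geq5&[(2k,2k)]&[(2,k),(3,k+2),(2k+1,3k)]&k^2/2+2k+2
\end{array}
$$

Let $\cG\subset\cE_f$ have rank $j$. Either $\cG\subset T_f$, or $\cG\cap T_f$ has rank $j-1$ and $\deg\cG\leq k+\deg(\cG\cap T_f)$. Subsheaves of $T_f$ of rank one have degree at most zero by Lemma \ref{lem:degree}, and the slopes of $Q_T$ are at most one. Since degrees are integers and there is no large subsheaf,
$$
\deg\cG\leq
\begin{cases}
k/2,&j=1,\\
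k,&j=2,\\
k+\lfloor Q_T(j-1)\rfloor,&j\geq3.
\end{cases}
$$
In each row of the table these bounds are at most $Q(j)$, and $Q$ is concave with final value $3k=\deg\cE_f$. So $P_{\cE_f}\leq Q$, and (\ref{eq:compare}) gives
\begin{equation}\label{eq:upper}
I(P_{\cE_f})\leq I(Q)\leq k^2.
\end{equation}
The last inequality is strict unless $k=2$ or $k=4$.

Now let $\cV_i$ be the graded pieces of $\cE_f|_F$, with ranks $r_i$ and slopes $\mu_i$. Bogomolov's inequality \cite[Section 7.3]{HL} and (\ref{eq:prop}) give
\begin{equation}\label{eq:bogomolov}
2\,{\rm ch}_2(\cV_i)\cdot L^{m-2}\leq\frac{c_1(\cV_i)^2\cdot L^{m-2}}{r_i}=\frac{r_i\mu_i^2}{k^2}\,L^m.
\end{equation}
By (\ref{eq:relative}), the left sides add up to $p_1(F)\cdot L^{m-2}+L^m\geq L^m$. So $I(P_{\cE_f})\geq k^2$. By (\ref{eq:upper}), $k$ is $2$ or $4$, and (\ref{eq:bogomolov}) is an equality for every $i$.

Equality then holds for the reflexive hulls $\cV_i^{**}$ too. A semistable reflexive sheaf with equality in Bogomolov's inequality is locally free, and its normalized tautological divisor is nef \cite[Theorem IV.4.1]{N}. Its restriction to $C$ is therefore a sum of line bundles of equal degree. So every $\mu_i$ is an integer. But the $\mu_i$ are positive, because the slopes of $T_f$ and $L$ are, and
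$$\sum_ir_i\mu_i=3k\leq12<m+1=\sum_ir_i.$$
This is a contradiction.
\end{proof}

\subsection{A vanishing theorem}
For every spin Fano manifold $X$ of dimension $n\geq2$,
\begin{equation}\label{eq:nakano}
H^j(X,T_X\otimes L^{-1})=0\quad\text{for } j\neq1.
\end{equation}
For $j\geq2$ this is the Akizuki--Nakano theorem, as $T_X\otimes L^{-1}=\Omega_X^{n-1}\otimes L$. For $j=0$ it follows from Wahl's theorem \cite{Wa}: if $n\geq2$, $L$ is ample and $T_X\otimes L^{-1}$ has a nonzero section, then $(X,L)=(\PP^n,\cO(1))$. In that case $L^2\neq K_X^{-1}$.

\begin{thm}\label{thm:vanishing}
Let $X$ be a spin Fano manifold of dimension $n\geq12$ with $b_2(X)=1$ and $p_1(X)\cdot c_1(X)^{n-2}\geq0$. Then $H^j(X,T_X\otimes K_X^{1/2})=0$ for all $j$.
\end{thm}
\begin{proof}
Take $Z$ to be a point. By Lemma \ref{lem:large}, the extension defined by any $\xi$ has a large subsheaf. By Lemma \ref{lem:line}, $\xi=0$. The other groups vanish by (\ref{eq:nakano}).
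\end{proof}

Some lower bound on $n$ is necessary, and so is some condition on $p_1$. For a smooth hypersurface of degree $d$ and dimension at least three, $H^1(T_X(-j))$ is the part of degree $d-j$ of the Jacobian ring. So $H^1(T_X\otimes K_X^{1/2})\neq0$ for the cubic sevenfold, which has $p_1=0$, and for hypersurfaces of degree $n$ in $\PP^{n+1}$.

\section{Relation to the Stolz conjecture}
In this section $X$ is a rationally string Fano manifold of dimension $n$, so ${\rm ch}_2(T_X)=0$. We may assume that $n$ is even, since otherwise all Pontryagin numbers vanish. By Riemann--Roch and Kodaira vanishing, $\hat A(X)=\chi(X,L^{-1})=0$. By Riemann--Roch, Serre duality and (\ref{eq:nakano}),
\begin{equation}\label{eq:index}
\hat A(X,T_{\mathbb C})=\chi(X,(T_X\oplus\Omega_X^1)\otimes L^{-1})=-2\dim H^1(X,T_X\otimes L^{-1}).
\end{equation}

\subsection{Free lines}
Yagi \cite{Y} argued on physical grounds that a rational curve with trivial normal bundle forces the Witten genus to vanish. We need this for free lines. The proof is a Riemann--Roch computation on a ruled surface, of the kind used by de Jong and Starr \cite{dJS}.

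\begin{lemma}\label{lem:bundle}
If $X$ contains a free line, then all Pontryagin numbers of $X$ vanish.
\end{lemma}
\begin{proof}
Let $\cH$ be the component of the normalized space of rational curves which contains the free line. It is projective, since lines do not break. Given a member of $\cH$, choose a smooth connected complete curve $\Gamma\to\cH$ through it and through a general member. Let $\pi:S\to\Gamma$ be the corresponding ruled surface and $e:S\to X$ the evaluation map.

The map $T_\pi\to e^*T_X$ is nonzero on every fibre, so its cokernel $\cN$ is flat over $\Gamma$. On a general fibre, $\cN$ is trivial. Hence $\pi_*(\cN\otimes e^*L^{-1})=0$, and $R^1\pi_*(\cN\otimes e^*L^{-1})$ is a torsion sheaf of length
$$-\chi(S,\cN\otimes e^*L^{-1})=-\int_S{\rm ch}(\cN)\exp\big(-e^*L-\tfrac12K_S\big)\hat A(S).$$
The classes $c_1(\cN)$ and $e^*L+\frac12K_S$ have degree zero on a fibre, so they are numerically multiples of the fibre. Also ${\rm ch}_2(\cN)=-\frac12c_1(T_\pi)^2=0$ and $p_1(S)=0$. So the length is zero. It follows that $H^1(T_X|_\ell\otimes\cO(-1))=0$ for every fibre $\ell$ of $\pi$.

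Thus every member of $\cH$ is free. So $\cH$ is smooth of dimension $n-1$, and its universal $\PP^1$-bundle is \'etale over $X$. Since $X$ is simply connected, it is isomorphic to this bundle. It is therefore the boundary of an oriented bundle of $3$-balls.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:fibration}}
If $n\leq10$, then $\varphi_W(X)$ is a cusp form of weight less than $12$, so it is zero. By (\ref{eq:witten}) and (\ref{eq:index}),
\begin{equation}\label{eq:low}
H^1(X,T_X\otimes L^{-1})=0\quad\text{if } n\in\{2,4,6,8,10\}.
\end{equation}
If $b_2(X)=1$ and $n\geq12$, the same group vanishes by Theorem \ref{thm:vanishing}. So $\hat A(X,T_{\mathbb C})=0$ in the situation of Theorem \ref{thm:main}.

Now let $f:X\to Z$ be a Mori fibration with $m\notin\{5,7,9,11\}$. By Lemma \ref{lem:bundle}, we may assume that $X$ has no free line, so $k\geq2$. The general fibre $F$ is a rationally string Fano manifold. It is not $\PP^1$, because $k\geq2$. It is not $\PP^m$ with $m\geq2$, because $p_1(F)=0$. By Lemma \ref{lem:degree}, $m\geq2k\geq4$.

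Let $\xi\in H^1(X,T_X\otimes L^{-1})$. If $m\in\{4,6,8,10\}$, then $\cE$ has a large subsheaf by Lemma \ref{lem:splits} and (\ref{eq:low}) applied to $F$. If $m\geq12$, it has one by Lemma \ref{lem:large}. In both cases Lemma \ref{lem:line} gives $\xi=0$. By (\ref{eq:index}), $\hat A(X,T_{\mathbb C})=0$.

In both theorems we conclude that $\varphi_W(X)=O(q^2)$. So $\varphi_W(X)$ is $\eta(q)^{48}$ times a holomorphic modular form of weight $n-24$, where $\eta$ is the Dedekind eta function. Such a form is zero if $n<24$ or $n=26$. This proves both theorems.

\medskip
By (\ref{eq:index}), $\hat A(X,T_{\mathbb C})\leq0$ for every spin Fano manifold. Is it zero for all rationally string Fano manifolds, including those without a Mori fibration?

\end{document}
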